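# Pure Equilibria of Voronoi and Diffusion Games on Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Voronoi game* of Dürr and Thang (2007) and the *competitive diffusion game* of Alon et al. (2010), each of $k$ players picks a vertex of a graph and tries to attract as many vertices as possible. For both games, deciding whether a pure Nash equilibrium exists is NP-complete on general graphs, but the complexity of this problem on trees has remained open. We show that it is NP-complete on unweighted trees of pathwidth two, for both games. On the same trees it is W[1]-hard with respect to $k$. Moreover, under the Exponential Time Hypothesis, it cannot be solved on these trees in time $f(k)\cdot|V|^{o(k)}$, so exhaustive search is essentially optimal. We complement these results with a polynomial-time algorithm for trees of pathwidth one and any number of players.

## 1 Introduction

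Several bakeries are about to open in a mountain region whose roads follow the valleys and never form a loop. Every village buys from the nearest bakery, so each baker would like to be close to many villages and far from her competitors. Once all shops are open, one of the bakers may find that she would sell more elsewhere. Her move may prompt another move, and so on. A planner who knows the map would like to tell whether there is an arrangement in which nobody wants to relocate.

This situation is modeled by the *Voronoi game* on a graph (Dürr and Thang 2007), a discrete version of the model of Hotelling (1929). Every player picks a vertex, and every vertex is divided equally among the players closest to it. The *competitive diffusion game* (Alon et al. 2010) describes a similar contest in a social network. Each player's product spreads from her chosen vertex, one edge per round, and a vertex that is reached by two products at once adopts neither and passes neither on.

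Neither game is guaranteed to have a pure Nash equilibrium. Deciding whether one exists is NP-complete for the Voronoi game (Dürr and Thang 2007) and for the diffusion game (Etesami and Başar 2016). It is therefore natural to consider simple networks, and trees in particular. In the diffusion game, two players always have an equilibrium on a tree, while three players need not (Small and Mason 2013). Ito et al. (2015) solve the problem in polynomial time on forests of paths. They also prove three hardness results for the diffusion game:

- W[1]-hardness with respect to the number of players on general graphs;
- NP-hardness on series-parallel graphs with non-negative vertex weights;
- NP-hardness on forests with vertex weights that may be negative.

The last two are reductions from PARTITION with weights written in binary, so they do not apply to the original unweighted game. To the best of our knowledge, the complexity on unweighted trees was not known for either game.

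**Our Contribution** We determine the complexity of both games on trees.

In Section 3, we show that deciding the existence of an equilibrium is NP-complete and W[1]-hard with respect to the number $k$ of players. This holds even for unweighted trees that consist of $k/3$ caterpillars joined at one vertex. The same reduction shows that, under the Exponential Time Hypothesis (ETH), the exponent of the brute-force running time $|V|^{k+O(1)}$ is optimal up to a constant factor. For the diffusion game, this strengthens all three hardness results of Ito et al. For the Voronoi game, it strengthens the theorem of Dürr and Thang.

The trees in our reduction have pathwidth two. In Section 4, we show that this is the smallest pathwidth for which hardness can hold, unless P = NP: on caterpillars, both problems can be solved in polynomial time. We conclude in Section 5.

**Related Work** Equilibria of Voronoi games on cycles are studied by Dürr and Thang (2007) and by Mavronicolas et al. (2008). Bulteau, Froese, and Talmon (2016) analyze diffusion games with three or more players on paths, cycles, grids and hypercubes. Boehmer et al. (2021) consider both games on temporal graphs, and Fournier and Scarsini (2019) study location games on continuous networks.

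In another family of models, two players place several facilities each and move one after the other (Teramoto, Demaine, and Uehara 2011). In such a model, Spoerhase and Wirth (2009) show that the leader's optimization problem is NP-hard on weighted spiders. These models have a different solution concept, and their hardness results do not transfer to ours.

Our proofs use some known devices. Like Dürr and Thang, we simulate vertex weights by pendant leaves. We give each constraint a private numerical value and let an additional player destabilize unwanted outcomes. Boehmer and Elkind (2020) use both of these devices for Nash stability in hedonic games, where the values are ratios; our values are distances. Finally, our algorithm compares the smallest payoff with the best payoff available to a newcomer, as does the algorithm of Ito et al. for paths.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. An instance of either game consists of a connected graph $G=(V,E)$ and a number $k<|V|$ of players. In a *profile*, each player chooses a vertex, and several players may choose the same one.

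In the **Voronoi game**, every vertex is divided equally among the players that are closest to it.

In the **diffusion game**, each player has her own color. At time $0$, a vertex chosen by exactly one player gets her color, and a vertex chosen by several players is removed. At each later time, consider a vertex that is neither colored nor removed and has a colored neighbor. If all its colored neighbors have the same color, it gets this color; otherwise it is removed. A player receives the vertices of her color.

In both games, a player's *payoff* is the total amount of vertices she receives. An *equilibrium* is a profile in which no player can increase her payoff by moving to another vertex. Since $k<|V|$, some vertex is always free, so every player has payoff at least $1$ in an equilibrium. In particular, no two players share a vertex in an equilibrium of the diffusion game.

Removed vertices block the spread of colors, so in the diffusion game a vertex may go to a player who is not closest to it. The next lemma lets us nevertheless treat the two games together. Part (a) appears in Bulteau, Froese, and Talmon (2016).

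**Lemma 2.1.** *Consider a profile on a tree; for the diffusion game, assume that no two players share a vertex. Let $p$ be a player, let $v$ be a vertex, and let $\delta$ be the distance from $v$ to the nearest player other than $p$.*

*(a) If $\mathrm{dist}(p,v)<\delta$, then $p$ receives all of $v$.*

*(b) Suppose that the game is the Voronoi game, or that the nearest other player is unique. If $\mathrm{dist}(p,v)=\delta$, then $p$ receives at most half of $v$. If $\mathrm{dist}(p,v)>\delta$, she receives nothing of $v$.*

*Proof.* For the Voronoi game this is immediate, so consider the diffusion game. In (a), $p$ is the only closest player of every vertex on her path to $v$. As colors travel at most one edge per step, she colors these vertices one after another.

In (b), let $q$ be the nearest other player. If $\mathrm{dist}(p,v)>\delta$, we apply (a) to $q$. Otherwise, let $w$ be the first common vertex of the paths from $p$ and $q$ to $v$. These two players are the only closest players of $w$, and by (a) each of them colors her own path up to, but not including, $w$. Hence $w$ is removed, and the color of $p$ never reaches $v$. ∎

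A *pile* is a set of leaves attached to one vertex, and the distance to a pile is the distance to that vertex. In both games, an unoccupied leaf is divided in the same way as its neighbor. Thus Lemma 2.1 applies to piles, except that an occupied leaf goes to its occupants.

We use the fact that CLIQUE is NP-complete (Karp 1972) and W[1]-hard with respect to the clique size $\kappa$ (Downey and Fellows 1995). Further, unless ETH fails, it has no algorithm with running time $f(\kappa)\,n^{o(\kappa)}$ on $n$-vertex graphs (Chen et al. 2006). By adding universal vertices, we may assume that $10\le\kappa\le n$.

It will be convenient to restate CLIQUE in terms of thresholds. Let $\Gamma$ be a graph on $\{0,\dots,n-1\}$, and set $M=2\kappa+1$ and $\sigma=\kappa(n-1)$. We introduce non-negative integer variables $u_1,\dots,u_M$. A *pattern* is a set of conditions of the form $u_i\ge\theta$, and an assignment *matches* a pattern if it satisfies all of its conditions. We use the following patterns:

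- (P1) $\{u_M\ge1\}$;
- (P2) $\{u_{2j-1}\ge\theta,\ u_{2j}\ge n-\theta\}$, for $j\in[\kappa]$ and $0\le\theta\le n$;
- (P3) $\{u_{2j-1}\ge a,\ u_{2j}\ge n-1-a,\ u_{2j'-1}\ge b,\ u_{2j'}\ge n-1-b\}$, for $1\le j<j'\le\kappa$ and all vertices $a,b$ of $\Gamma$ that are equal or non-adjacent.

We delete all conditions with threshold $0$. Then every pattern has between one and four conditions, with thresholds in $[n]$.

**Lemma 2.2.** *If $\Gamma$ has a clique of size $\kappa$, then some assignment with values at most $n-1$ and sum $\sigma$ matches no pattern. Conversely, if some assignment with sum at least $\sigma$ matches no pattern, then $\Gamma$ has a clique of size $\kappa$.*

*Proof.* An assignment matches no pattern in (P1) or (P2) if and only if $u_M=0$ and $u_{2j-1}+u_{2j}\le n-1$ for all $j$. Such an assignment has sum at least $\sigma$ if and only if all these inequalities are tight. In that case, it matches no pattern in (P3) if and only if $u_1,u_3,\dots,u_{2\kappa-1}$ are distinct and pairwise adjacent. ∎

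## 3 Trees

A *caterpillar* is a tree that consists of a path and leaves attached to it. Caterpillars are exactly the trees of pathwidth at most one. We will now show that joining several caterpillars at one vertex makes both games intractable.

**Theorem 3.1.** *For the Voronoi game and for the diffusion game, deciding whether $k$ players have an equilibrium on a given unweighted tree is NP-complete and W[1]-hard with respect to $k$. Unless ETH fails, it cannot be done in time $f(k)\cdot|V|^{o(k)}$ for any computable function $f$. The hardness results hold even for trees of pathwidth two.*

*Proof.* The problem is in NP, since we can evaluate every move of every player in polynomial time. For hardness, we transform an instance $(\Gamma,\kappa)$ of CLIQUE into a game with $k=3(M+1)=6\kappa+6$ players. We number the patterns of Section 2 by $e=1,\dots,m$.

The tree has a center and legs $0,1,\dots,M$. For $i\in[M]$, the value of $u_i$ is stored in the position of a player on leg $i$, who is indifferent among all values. On leg $0$ sits an *inspector*, whose payoff grows with $\sum_i u_i$. If this sum is too small, she prefers to move to leg $M$. Each pattern corresponds to one distance from the center, and moving to that distance pays off for her if the pattern is matched. Finally, a player who moves close to the center can be undercut by another player, so no equilibrium arises in this way.

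### Construction

Set
$$D=M+7,\qquad N=Dn,\qquad g=4N(m+2),\qquad d_e=4Ne\quad(e\in[m]).$$

The *spine* consists of a center $c$ and $M+1$ paths starting at $c$, called *legs*. The *depth* of a vertex is its distance from $c$, and $(i,t)$ denotes the spine vertex of depth $t\ge1$ on leg $i$. Leg $0$ has length $g+1$, and legs $1,\dots,M$ have length $g+4N$. The last vertex of a leg is its *anchor*. For the diffusion game, we extend every leg by one more vertex, its *second anchor*.

The number $Y=(M+1)(g+4N+1)+1$ is an upper bound on the size of the spine. Set
$$Z=24Y,\qquad U=40mZ,\qquad B=MU+mZ,\qquad T=B+20Y,\qquad H=2MT.$$

We attach the following piles, whose leaves we count as part of the respective leg.

| Pile | Attached to | Number of leaves |
|---|---|---|
| a *bait* for each $i\in[M]$ | $(i,\,2N+1)$ | $U$ |
| a *tag* for each condition $u_i\ge\theta$ of each pattern $e$ | $\big(i,\ \frac{g-d_e}{2}+D(\theta-1)+1\big)$ | $Z/r$, where $e$ has $r$ conditions |
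| a *refund* for each pattern $e$ | $\big(0,\ \frac{g+d_e}{2}\big)$ | $Z$ |
| *prize* $0$ | $(0,\,g)$ | $T-mZ-(g+1)-D\sigma$ |
| *prize* $i$, for $i\in[M-1]$ | $(i,\,g+2N)$ | $T-U/2$ |
| *prize* $M$ | $(M,\,g+2N)$ | $T-2N$ |
| an *anchor pile* (Voronoi game) | each anchor | $2T-1$ |
| an *anchor pile* (diffusion game) | each anchor and second anchor | $H$ |

The tree has polynomial size. Deleting $c$ leaves $M+1$ caterpillars, so the pathwidth is at most two. It therefore suffices to prove that the game has an equilibrium if and only if $\Gamma$ has a clique of size $\kappa$.

We first record some properties of the tree. Tags are attached at depths between $4N$ and $g/2$, and refunds at depths between $g/2+2N$ and $g-4N$. If the tag for the condition $u_i\ge\theta$ of pattern $e$ is attached at depth $t$, then
$$d_e+2t=g+2+2D(\theta-1)\le g+2N. \tag{1}$$

Let $R=2mZ+Y$. This bounds the total number of spine vertices, tag leaves and refund leaves. Hence $\Lambda=MU+R=T+mZ-19Y$ bounds the number of vertices outside the prizes and anchor piles. Since $M\ge21$ and $k\le Y$, we have
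$$R+k\le0.075\,U,\qquad U\le T/21,\qquad \Lambda\le1.01\,T. \tag{2}$$
Every prize has between $0.97T$ and $T$ leaves. Prize $0$ and the refunds together have at least $T-Y$ leaves.

For $i\in[M]$, *zone* $i$ consists of the vertices of leg $i$ of depth at least $g$. Zone $0$ consists of the vertices of leg $0$ of depth at least $g-1$. A vertex that lies in no zone is *inner*. Two facts about distances will be used throughout.

- **(D1)** A vertex outside zone $i$ is strictly farther from prize $i$ than the anchor of leg $i$ is.
- **(D2)** A vertex in zone $j\ne i$ is strictly farther from every pile on leg $i$ than the anchor of leg $i$ is.

For (D1), the anchor is at distance $2N$ from the prize if $i\in[M]$, and at distance $1$ if $i=0$. For (D2) with $i\in[M]$, every pile on leg $i$ is attached at a depth $t\ge2N+1$, so $g-1+t>g+4N-t$. For (D2) with $i=0$, we have $g+t>g+1-t$.

### Correctness (⇒)

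Suppose that $\Gamma$ has a clique of size $\kappa$, and let $u$ be the assignment from Lemma 2.2. We place three players on each leg.

- Two of them are *keepers*. In the Voronoi game, both sit on the anchor. In the diffusion game, one sits on the anchor and one on the second anchor.
- The third player on leg $0$ is the *inspector*. She sits on $(0,g)$.
- The third player on leg $i\in[M]$ is its *owner*. She sits on $(i,h_i)$, where $h_i=g+1+2Du_i<g+2N$.

The inspector receives $c$, the vertices $(0,1),\dots,(0,g)$ with their piles, and the first $Du_i$ spine vertices of each leg $i\in[M]$. Her payoff is exactly $T$. The owner of leg $i$ receives the next $g+2N$ spine vertices of her leg, together with its bait, tags and prize. Her payoff is at least $T+U/2$. Each keeper gets at least $T$ in the Voronoi game and more than $H$ in the diffusion game.

We show that no player $p$ gains by moving to another vertex $x$. In the diffusion game, we may assume that $x$ is free. We may also assume that $p$ is not a keeper. Indeed, the vertex that a keeper leaves is adjacent to the other keeper of her leg, so after moving she receives no anchor or second anchor and gets at most $(M+1)T+\Lambda+1<H$.

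Thus, in both games, every anchor remains occupied. In the diffusion game, by (D2), the nearest other player to a bait, tag, refund or prize is the remaining player of least depth on that leg. She is unique, so Lemma 2.1(b) applies to all these piles.

**Case 1: $x$ is inner.** By (D1), $p$ receives nothing from prizes or anchor piles. She gets at most $\Lambda<T+U/2$, which settles the case where $p$ is an owner. So assume that all owners are in place.

If $x$ is not on leg $0$, then the anchor of leg $0$ is closer than $x$ to every refund, and $p$ gets at most $B+Y<T$.

Now let $x$ be on leg $0$ and have depth $d$. Let $\varphi_e$ be the amount that $p$ receives from the tags and the refund of pattern $e$. The refund is at distance at least $\frac{g+d_e}{2}-d$ from $x$, and at distance $\frac{g-d_e}{2}+1$ from the anchor of leg $0$. A tag at depth $t$ on leg $i$ goes entirely to the owner if $d+2t>h_i$. Together with (1), this gives the following bounds.

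- If $d\le d_e-2$, then $p$ gets nothing of the refund, so $\varphi_e\le Z$.
- If $d=d_e-1$, then $p$ gets at most half of the refund, so $\varphi_e\le\frac32Z$.
- If $d_e\le d<d_e+2N$, consider a condition $u_i\ge\theta$ of $e$ that $u$ violates. We have $d+2t\ge g+2+2Du_i>h_i$ for its tag, so $p$ misses this tag, and $\varphi_e\le\frac74Z$.
- If $d\ge d_e+2N$, then $d+2t>g+2N$ for every tag of $e$. So $p$ misses all of them, and $\varphi_e\le Z$.

The intervals $[d_e-1,\,d_e+2N)$ are pairwise disjoint, so $\varphi_e>Z$ for at most one pattern. Hence $p$ gets at most $MU+mZ+\frac34Z+Y=B+19Y<T$.

In the remaining cases, $x$ lies in some zone $i$, and by (D2) $p$ receives nothing from piles on other legs. A leaf of an anchor pile yields payoff $1$, so we ignore such leaves. We call the inspector or owner of leg $i$ its *resident*.

**Case 2: $x$ is in zone $i$, and $p$ is not its resident.** We show that $p$ gets at most $T$.

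- If $x$ is the anchor, she gets at most $(2T+Y)/3$.
- If $x$ is the resident's vertex, she gets at most $(T+U+R)/2$.
- If $x$ has smaller depth than the resident, she misses the prize and gets at most $U+R$.
- If $x$ is a leaf of prize $0$, she gets $1$.

Otherwise $i\in[M]$, and $x$ is a leaf of prize $i$ or a spine vertex between the owner and the anchor. The owner and the anchor are at odd distance, so Lemma 2.1(b) applies to all spine vertices between them. The depths of the spine vertices that $p$ receives thus lie in an interval of length $(g+4N-h_i)/2<2N$. She gets at most $2N$ spine vertices and a prize of size at most $T-2N$.

**Case 3: $p$ is the inspector, and $x$ is in zone $0$.** If $x$ is $(0,g-1)$ or a leaf of the prize, then $p$ ties with a keeper for the prize and gets at most $T/2+R+1<T$. If $x$ is the anchor, then three players share the anchor, its pile, and a subset of the vertices that $p$ received before. Each gets at most $(2T+T)/3=T$.

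**Case 4: $p$ is the owner of leg $i$, and $x$ is in zone $i$.** Let $P\ge T+U/2$ be her original payoff. If $x$ is the anchor, she gets at most $(2T+P+Y)/3\le P$. If $x=(i,g)$, she loses at least half of her prize and gains at most $Y$ spine vertices.

For every other $x$, she does not get $c$, and she gets no pile that she did not have before. So it suffices to show that she gets at most $g+2N$ spine vertices. On leg $i$ she competes only with the inspector and the keepers. They tie only at $(i,2N)$, to which $p$ is strictly closer, so Lemma 2.1 applies to every spine vertex of the leg.

If $x=(i,h)$ with $g<h<g+4N$, then she receives $(i,t)$ only if
$$\frac{h-g}{2}\le t\le\frac{h+g+4N}{2}.$$
This interval has length $g+2N$, and if its endpoints are integers, she gets at most half of each. If $x$ is a leaf of the prize, she receives $(i,t)$ only if $N+1\le t\le g+3N-1$. In both cases she gets at most $g+2N$ spine vertices.

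Hence the profile is an equilibrium.

### Correctness (⇐)

Fix an equilibrium. We determine its structure in three steps and then read off a clique.

**Step 1: the anchors are occupied.** In the diffusion game, the tree has at most $(2M+3)H$ vertices, so some player gets less than $H-k$. She would move to any free anchor or second anchor. Hence each of these vertices carries a player.

In the Voronoi game, we show that each anchor carries at least two players. The tree has at most $3(M+1)T+\Lambda$ vertices, so some player $q$ gets at most $1.02T$. A free anchor would give her at least $2T-k$, so every anchor is occupied.

Suppose that the anchor of leg $i$ carries exactly one player. She gets at least $2T-k$, so she is not $q$. Let $s$ be the number of other players in zone $i$. By (D2) and (2), they together get at most $T+U+R+k\le1.06T$.

- If $s=0$, then $q$ can join the anchor. By (D1), she gets half of the anchor, its pile and the prize, which is at least $1.48T$.
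- If $s=1$, then the other player in the zone can get $1.48T$ in the same way.
- If $s\ge2$, then one of these players gets at most $0.53T$. By joining the anchor she gets at least $(2T-k)/2\ge0.99T$.

Each case contradicts the equilibrium condition.

On each leg, we now designate two of the players just found as *keepers*. We call the other $M+1$ players *mobile*. For every mobile player, there is a leg that carries no other mobile player, and she can take its prize. Hence **every mobile player gets at least $0.97T$**.

**Step 2: at most one mobile player is inner, and each zone contains at most one mobile player.**

In the Voronoi game, by (D1), the inner players together get at most $\Lambda<2\cdot0.97T$. So there is at most one of them. If some zone contained two mobile players, then some leg would carry none, and every player could get $0.97T$ by taking its prize. But by (D2), the four or more players in that zone would share at most $3T+U+R<4\cdot0.97T$.

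In the diffusion game, call a mobile player a *holder* if she receives a vertex $v$ that carries a prize. We claim that she is strictly closer to $v$ than the anchor of that leg. Suppose not, and let $q$ be the player nearest to $v$ on the path from $v$ to the anchor. The interior vertices of this path have degree two, so the color of $q$ can only be stopped by a color that has passed through $v$. The holder's color cannot reach $v$ before time $\mathrm{dist}(q,v)$. At that time, $v$ has a neighbor with the color of $q$, so the holder does not receive $v$. This proves the claim.

By (D1), every holder is in the zone of her prize, so distinct holders are in distinct zones. The mobile players who are not holders together get at most $\Lambda+k<2\cdot0.97T$. Hence there is at most one such player, say $p$.

Suppose that $p$ is in zone $j$. By (D2), every pile on a leg $i\ne j$ has a unique closest player, namely the holder or a keeper of leg $i$. By Lemma 2.1(a), $p$ gets at most $U+R+1<0.97T$, a contradiction. So $p$ is inner, which completes this step. Note also that, among the players in zones, every pile has a unique nearest one. Thus Lemma 2.1(b) applies to piles in what follows.

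**Step 3: no mobile player is inner.** Suppose that $p$ is an inner mobile player. Some leg carries no other mobile player. By moving to its prize, $p$ would receive the prize together with the bait or the refunds of that leg, by (D2). This is at least $T-Y>B+Y$, so her current payoff exceeds $B+Y$.

By (D1), she currently gets nothing from prizes or anchor piles. If she were not on leg $0$, she would get no refund, and hence at most $B+Y$. If she were not the only closest player of some bait, she would get at most $\Lambda-U/2<B$. Thus $p$ is on leg $0$ and is the only closest player of every bait. She is also the only closest player of $c$.

The other $M$ mobile players are in distinct zones, so one of them, $q$, is in a zone $i\in[M-1]$. She receives only vertices of leg $i$, and no part of its bait. If she is not on the anchor, she gets at most $T-U/2+R+1$. If she is on the anchor, which is possible only in the Voronoi game, she gets at most $(3T-U/2+R)/3$. By (2), both amounts are at most $T-0.14U$.

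Now let $q$ move to the neighbor of $p$'s vertex in the direction of $c$. She becomes the only closest player of every bait and gets at least
$$MU=T-mZ-20Y\ge T-0.05U.$$
This is a contradiction.

**Step 4: extracting a clique.** By Steps 2 and 3, each zone contains exactly one mobile player. Call the one in zone $0$ the *inspector*. She sits on $(0,g)$ or, in the Voronoi game, possibly on the anchor. Indeed, on any other vertex of zone $0$ she would get at most $T/2+R+1<0.97T$.

For $i\in[M]$, let $h_i$ be the depth of the mobile player in zone $i$. She is not on a leaf of an anchor pile, so $g\le h_i\le g+4N$. Define $u_i$ as the least non-negative integer such that
$$h_i\le g+2+2Du_i.$$
We show that $u$ matches no pattern and has sum at least $\sigma$.

For $i\in[M]$, the inspector can receive $(i,t)$ only if $t\le(h_i-g)/2\le2N$. In the diffusion game, this is because the next vertex of the leg goes to the mobile player of that leg, by Lemma 2.1(a). Put
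$$\Delta=\sum_{i\in[M]}\Big\lfloor\frac{h_i-g}{2}\Big\rfloor-D\sigma .$$
By the choice of prize $0$, the inspector gets at most $T+\Delta$ if she is on $(0,g)$, and at most $T+\Delta/3$ if she is on the anchor. Since $\Delta\le2NM\le Y$, her payoff is at most $T+Y<B+Z$.

Suppose that $u$ matches a pattern $e$, and let the inspector move to $(0,d_e)$. She becomes the only closest player of the following piles:

- every bait, since $d_e+2(2N+1)<g\le h_i$;
- every tag of a pattern $e'>e$, since (1) gives $d_e+2t\le g+2N-4N<h_i$;
- every tag of $e$, since $u_i\ge\theta$ implies $h_i>g+2+2D(\theta-1)=d_e+2t$;
- the refund of every pattern $e'\le e$, since it is attached at depth at most $(g+d_e)/2$, while the keepers of leg $0$ have depth at least $g+1$.

She thus gets at least $MU+(m-e+1)Z+eZ=B+Z$, a contradiction. So $u$ matches no pattern. In particular, $u_M=0$, that is, $h_M\le g+2$.

Finally, suppose that $\sum_i u_i<\sigma$. Since $\lfloor(h_i-g)/2\rfloor\le Du_i+1$, we have $\Delta\le M-D=-7$. So the inspector gets less than $T-2$. By moving to $(M,g+2N)$, she receives prize $M$ and the $2N-2$ vertices $(M,t)$ with $g+N+2\le t\le g+3N-1$. This gives her $T-2$, a contradiction.

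By Lemma 2.2, $\Gamma$ has a clique of size $\kappa$. ∎

Trying all profiles takes time $|V|^{k+O(1)}$ on any graph. Theorem 3.1 shows that, under ETH, restricting the games to trees improves this exponent by at most a constant factor.

## 4 Caterpillars

The reduction above relies on a vertex from which one player can observe many legs at once. On a caterpillar, a player interacts directly with only a bounded number of groups of other players, and the problem becomes tractable.

**Theorem 4.1.** *For the Voronoi game and for the diffusion game on a caterpillar, we can decide in polynomial time whether an equilibrium exists, and find one if it does.*

*Proof.* Assume that $|V|\ge3$, and let $v_1,\dots,v_r$ be the path of non-leaf vertices. *Star* $j$ consists of $v_j$ and its leaves.

We first show that no two players share a leaf in an equilibrium. For the diffusion game, we know this already. In the Voronoi game, suppose that several players share a leaf $x$ with neighbor $v$. Then $v$ is free, as otherwise they would get less than $1$. Let one of them move to $v$. She loses at most half of $x$ and gains at least half of $v$. If she had a share of any third vertex, that share strictly increases. If she had none, her payoff was exactly $1$, so no other neighbor of $v$ is occupied, and she now gains a share of such a neighbor. Either way the move is profitable.

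Thus, up to symmetry, we can describe a candidate profile by its sequence of *stations*. A station is a triple $(j,a,b)$ with $a+b\ge1$, which says that $a$ players sit on $v_j$ and $b$ players sit on distinct leaves of $v_j$. For the diffusion game we require $a\le1$. There are polynomially many possible stations.

Next, we claim that a player's payoff is determined by her position, the occupancy of her own star, and the three nearest stations on either side.

- In the Voronoi game, she gets nothing at or beyond the second station on either side, because a player of that station is strictly closer. For vertices between these two stations, all players at or beyond the fourth station are strictly farther than a player of the second.
- In the diffusion game, a player who shares her vertex gets $0$. If no vertex is shared, the vertex $v_j$ of each station is, by time $1$, either removed or colored by a player of that station. Which of these happens depends only on this station and the two neighboring ones. So her color stays between the nearest stations on either side and competes only with colors from these stations and her own.

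Number the stations from left to right. Let *block* $i$ consist of the stars from station $i$ up to, but not including, station $i+1$. The first and last blocks extend to the ends of the caterpillar. Let $\alpha_i$ be the smallest payoff at station $i$, and let $\beta_i$ be the largest payoff that an additional player could get in block $i$. By the claim, both numbers are determined by stations $i-4,\dots,i+4$, so they have polynomially many possible values.

If $|i-i'|\ge4$, then by the claim the best move into block $i$ by a player from station $i'$ yields exactly $\beta_i$. Hence the profile is an equilibrium if and only if

1. no player of a station $i$ gains by moving into one of the blocks $i-3,\dots,i+3$, and
2. $\beta_{i'}\le\alpha_i$ whenever $|i-i'|\ge4$.

For a given $i$, the first condition depends only on stations $i-8,\dots,i+8$.

We generate the stations from left to right by dynamic programming, padding both ends with dummy stations. When we process station $i$, the state consists of stations $i-8,\dots,i+8$, the number of players placed so far, and the two values
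$$\min_{i'\le i-4}\alpha_{i'}\qquad\text{and}\qquad\max_{i'\le i-4}\beta_{i'}.$$
From this state we can check the first condition for station $i$, and the second condition in both directions for all pairs $\{i',i\}$ with $i'\le i-4$. We can also update the two stored values when the next station is added.

There are polynomially many states. Equilibria correspond to complete sequences of states that pass all checks and place exactly $k$ players, and such a sequence can be found by a path search. ∎

## 5 Conclusions

For both the Voronoi game and the diffusion game, we have shown that equilibrium existence can be decided in polynomial time on trees of pathwidth one and is NP-complete on trees of pathwidth two. Measured by the exponent of the running time in terms of $k$, trees are as hard as general graphs under ETH.

Our trees have large degree and large diameter, and it would be interesting to know whether either feature is necessary for hardness. Another natural question is whether the reduction can be adapted to location games on continuous trees, where players may choose any point of an edge.

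## References

Alon, N.; Feldman, M.; Procaccia, A. D.; and Tennenholtz, M. 2010. A note on competitive diffusion through social networks. *Information Processing Letters* 110(6):221–225.

Boehmer, N., and Elkind, E. 2020. Individual-based stability in hedonic diversity games. In *Proceedings of AAAI*.

Boehmer, N.; Froese, V.; Henkel, J.; Lasars, Y.; Niedermeier, R.; and Renken, M. 2021. Two influence maximization games on graphs made temporal. In *Proceedings of IJCAI*. arXiv:2105.05987.

Bulteau, L.; Froese, V.; and Talmon, N. 2016. Multi-player diffusion games on graph classes. *Internet Mathematics* 12(6). arXiv:1412.2544.

Chen, J.; Huang, X.; Kanj, I. A.; and Xia, G. 2006. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72(8):1346–1367.

Downey, R. G., and Fellows, M. R. 1995. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141:109–131.

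Dürr, C., and Thang, N. K. 2007. Nash equilibria in Voronoi games on graphs. In *Proceedings of ESA*. arXiv:cs/0702054.

Etesami, S. R., and Başar, T. 2016. Complexity of equilibrium in competitive diffusion games on social networks. *Automatica* 68. arXiv:1403.3881.

Fournier, G., and Scarsini, M. 2019. Location games on networks: Existence and efficiency of equilibria. *Mathematics of Operations Research* 44(1). arXiv:1601.07414.

Hotelling, H. 1929. Stability in competition. *The Economic Journal* 39(153):41–57.

Ito, T.; Otachi, Y.; Saitoh, T.; Satoh, H.; Suzuki, A.; Uchizawa, K.; Uehara, R.; Yamanaka, K.; and Zhou, X. 2015. Competitive diffusion on weighted graphs. In *Proceedings of WADS*. arXiv:1412.3334.

Karp, R. M. 1972. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103.

Mavronicolas, M.; Monien, B.; Papadopoulou, V. G.; and Schoppmann, F. 2008. Voronoi games on cycle graphs. In *Proceedings of MFCS*.

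Small, L., and Mason, O. 2013. Nash equilibria for competitive information diffusion on trees. *Information Processing Letters* 113(7):217–219.

Spoerhase, J., and Wirth, H.-C. 2009. $(r,p)$-centroid problems on paths and trees. *Theoretical Computer Science* 410.

Teramoto, S.; Demaine, E. D.; and Uehara, R. 2011. The Voronoi game on graphs and its complexity. *Journal of Graph Algorithms and Applications* 15(4):485–501.
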